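\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Open Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Opt}{\textnormal{\textsc{Opt}}}
\newcommand{\Welfare}{\textnormal{\textsc{Welfare}}}
\newcommand{\ind}[1]{\mathbf{1}\left[#1\right]}

\title{Combinatorial Contracts under Value Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the combinatorial contract model of D\"utting, Ezra, Feldman and Kesselheim, an agent may take any subset of $n$ costly hidden actions, and a set function gives the principal's expected reward. With demand queries to this function, the optimal contract has an FPTAS. With value queries alone, its approximability has been open. Earlier work ruled out constant factors for submodular rewards and factors $n^{1/2-\epsilon}$ for XOS rewards.

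We determine the approximability for submodular, XOS and subadditive rewards. For all three classes, the best ratio of a randomized algorithm with polynomially many value queries is $\Theta(n\log\log n)$, and the $n$ singleton values suffice to attain it. The best ratio of a deterministic algorithm is $2^{\Theta(n\log\log n/\log n)}$. These bounds are unconditional. For explicitly given coverage functions, we show that the randomized bound remains tight unless $\mathsf{NP}=\mathsf{RP}$, and that no deterministic polynomial-time algorithm has ratio $2^{n^{1-\epsilon}}$ unless $\mathsf{P}=\mathsf{NP}$.
\end{abstract}

\section{Introduction}

Consider a principal who hires an agent to run a project. The agent has $n$ actions available, each with its own cost, and may take any combination of them. A consultant, for example, might survey customers, audit the books, or do both. The chosen set $S$ determines the probability $f(S)$ that the project succeeds. The principal sees only success or failure, so she promises the agent a share of the reward. The agent picks the set that is best for him, and the principal wants the share that maximizes her expected profit. This is the combinatorial contract model of D\"utting, Ezra, Feldman and Kesselheim~\cite{DEFK21}.

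The function $f$ has exponentially many values, so algorithms access it through an oracle. A \emph{value query} returns $f(S)$ for a given set $S$. A \emph{demand query} returns a set that maximizes $f(S)$ minus a given additive price. A demand query therefore solves the agent's own optimization problem, which is NP-hard already for coverage functions. A principal who can merely forecast the result of a given plan has only value queries. We ask how much profit she can guarantee.

\subsection{Our Results}

\subsubsection*{Contracts with Demand Queries}

The problem is well understood when demand queries are available. There is an FPTAS for every monotone $f$~\cite{DEFK25}, while exact optimization takes exponentially many queries even for submodular $f$~\cite{DFGR26}. The FPTAS lists candidate contracts, evaluates each with a demand query, and keeps the best. For gross substitutes, value queries can simulate demand queries, and the optimal contract can be found in polynomial time~\cite{DEFK21}.

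\subsubsection*{Contracts without Demand Queries}

The conference version of~\cite{DEFK21} proved NP-hardness for submodular rewards. It left open whether submodular, XOS and subadditive rewards admit approximation algorithms (see also~\cite[Section 1]{EFS24}). The strongest results we know for value queries are those of Ezra, Feldman and Schlesinger~\cite{EFS24}: unless $\mathsf{P}=\mathsf{NP}$, there is no constant-factor approximation for submodular rewards and no $n^{1/2-\epsilon}$-approximation for XOS rewards. We settle the question for all three classes. As usual, a randomized algorithm is measured by its expected profit.

\begin{theorem}[Randomized algorithms]\label{thm:rand}
For subadditive rewards, there is a randomized polynomial-time algorithm that queries only the $n$ singletons and has approximation ratio $O(n\log\log n)$.

Conversely, for some constant $\gamma>0$, every randomized algorithm that makes at most $2^{\gamma n/\log n}$ value queries has ratio $\Omega(n\log\log n)$, even for submodular rewards.
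\end{theorem}

The algorithm draws its contract from a short list. It cannot simply keep the best entry, because it has no way to evaluate a contract. Our second result shows that this obstacle is real: without randomness the ratio is nearly exponential.

\begin{theorem}[Deterministic algorithms]\label{thm:det}
Let $n^2\le q\le 2^{o(n)}$. For each of the classes of submodular, XOS and subadditive rewards, the best ratio $\rho$ of a deterministic algorithm with $q$ value queries satisfies
\[
(1-o(1))\,\frac{n\log\log q}{\log q}\;\le\;\log\rho\;\le\;(1+o(1))\,\frac{n\log\log q}{\log (q/n)} .
\]
In particular, $\rho=2^{\Theta(n\log\log n/\log n)}$ when $q=n^C$ for a constant $C\ge2$.
\end{theorem}

Both lower bounds have counterparts in which the algorithm is handed the whole function.

\begin{theorem}[Hardness for coverage]\label{thm:hard}
Suppose the reward is an explicitly given weighted coverage function.
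\begin{enumerate}
\item[(a)] For every fixed $\epsilon\in(0,1)$, no deterministic polynomial-time algorithm has ratio $2^{n^{1-\epsilon}}$, unless $\mathsf{P}=\mathsf{NP}$.
\item[(b)] For some constant $\gamma>0$, no randomized polynomial-time algorithm has ratio $\gamma n\log\log n$ for all large $n$, unless $\mathsf{NP}=\mathsf{RP}$.
\end{enumerate}
\end{theorem}

Coverage functions are submodular and hence XOS, so part (a) raises both hardness factors of~\cite{EFS24} to $2^{n^{1-\epsilon}}$. Table~\ref{tab:results} collects the bounds.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
 & Randomized & Deterministic\\
\midrule
Algorithm (subadditive) & $O(n\log\log n)$ & $2^{O(n\log\log n/\log n)}$\\
Query lower bound (submodular) & $\Omega(n\log\log n)$ & $2^{\Omega(n\log\log n/\log n)}$\\
Hardness (explicit coverage) & $\Omega(n\log\log n)$ & $2^{n^{1-\epsilon}}$\\
\bottomrule
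\end{tabular}
\caption{Approximation ratios with polynomially many value queries or in polynomial time.}
\label{tab:results}
\end{table}

Our starting point is the analysis of linear contracts for typed agents by Guruganesh, Schneider and Wang~\cite{GSW}. They express profit through the derivative of the agent's utility, cut welfare into increments, and charge each increment to a gap between costs. The resulting loss is governed by the cost vector, and can be far smaller than the number of best responses. This idea suits our problem because the costs are the part of the input that an algorithm sees in full. We use it to count the contracts that could possibly be profitable, without computing any best response (Lemma~\ref{lem:count}).

The factor $\log\log n$ comes from balancing two cases. If the optimal profit is at least a $1/\log n$ fraction of the best singleton's welfare, then only $O(n\log\log n)$ candidates are plausible. Otherwise it is enough to earn an $\Omega(1/(n\log n))$ fraction of welfare. For the lower bounds we use geometrically growing costs, as in the tight examples of~\cite{DRT19,GSW}. Such costs turn a contract into a posted price for a single welfare increment, and we then hide the increments.

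Our randomized guarantee holds in expectation, and repeating the algorithm does not obviously improve it. We leave the following variant open.

\begin{problem}
What is the best ratio that a randomized algorithm with polynomially many value queries can guarantee with probability at least $2/3$?
\end{problem}

\subsection{Related Work}

Feldman~\cite{Fel25} surveys combinatorial contracts. D\"utting, Roughgarden and Talgam-Cohen~\cite{DRT19} introduced the upper-envelope analysis of linear contracts, which~\cite{GSW} refines. For subadditive rewards, D\"utting, Ezra, Feldman and Kesselheim~\cite{DEFK25} show that some contract earns a $1/n$ fraction of welfare. Doron-Arad, Shachnai, Shmerler and Talgam-Cohen~\cite{DSST25} avoid demand queries in a different setting, where action sets obey feasibility constraints.

The closest algorithms are the FPTAS of~\cite{DEFK25} and the FPTAS of Deng, Li and Liu~\cite{DLL26} for subadditive rewards and arbitrary costs. Both search a geometric grid of contracts with a best-response oracle, and we borrow the grid from them. Sampling from their grids, with welfare estimated from singletons, would give a ratio of $O(n\log n)$, although we have not seen this stated. Drawing a random price from a geometric grid is also standard in item pricing~\cite{BBM08}.

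The closest lower bounds are those of~\cite{EFS24}, which come from maximum coverage and maximum clique. Our query lower bounds use the standard device of a hidden set~\cite{MSV08}. The proof of Theorem~\ref{thm:hard}(b) borrows two further ideas. Dobzinski and Vondr\'ak~\cite{DV12} replace an oracle's secret by the solution of a Unique-SAT instance, and Sivakumar~\cite{Siv99} recovers such a solution by list decoding from weak information about logarithmically many bits.

\subsection{Organization}

Section~\ref{sec:prelim} defines the model and gives the reduction behind all our lower bounds. Section~\ref{sec:rand} proves Theorem~\ref{thm:rand}, and Section~\ref{sec:det} proves Theorem~\ref{thm:det}. Each presents the algorithm first and the matching counterexample second. Appendix~\ref{sec:comp} proves Theorem~\ref{thm:hard}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $x^+=\max\{x,0\}$ and $S+i=S\cup\{i\}$. Logarithms are to base two, and $n$ is assumed to be sufficiently large.

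\subsection{The Combinatorial Principal-Agent Problem}

An instance consists of known costs $0\le c_1\le\dots\le c_n$ and a monotone reward function $f:2^{[n]}\to[0,1]$ with $f(\emptyset)=0$. Let $c(S)=\sum_{i\in S}c_i$. Under a contract $\alpha\in[0,1]$, the agent chooses a set $S$ maximizing $\alpha f(S)-c(S)$, with ties broken toward larger $f(S)$. The principal's profit is $(1-\alpha)f(S)$, and $\Opt$ is its maximum over $\alpha$. Paying for failure never helps~\cite{DEFK21}. Scaling $f$ and $c$ together only scales all profits, so we allow $f$ to exceed one in our constructions.

The function $f$ is \emph{subadditive} if $f(S\cup S')\le f(S)+f(S')$ for all $S,S'$. It is \emph{submodular} if the mixed difference
\[
f(S+i+i')-f(S+i)-f(S+i')+f(S)
\]
is nonpositive for all $S$ and all distinct $i,i'\notin S$. It is \emph{XOS} if it is a maximum of nonnegative additive functions. It is a \emph{weighted coverage function} if each action covers some elements of a nonnegatively weighted universe and $f(S)$ is the weight covered by $S$. Among reward functions, coverage $\subset$ submodular $\subset$ XOS $\subset$ subadditive. It therefore suffices to give algorithms for subadditive rewards and query lower bounds for submodular rewards.

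An algorithm has \emph{ratio} $\rho$ if, on every instance, the expected profit of its output is at least $\Opt/\rho$. The agent sees the realized contract before he acts.

\subsection{Markups and Increments}

Call $g=f-c$ the \emph{surplus}, and let $\Welfare=\max_S g(S)$. The agent's utility is nonnegative, so $\Opt\le\Welfare$. If $f$ is subadditive, then $g(S\cup S')\le g(S)+g(S')$ for disjoint $S,S'$.

We describe a contract by its \emph{markup} $s\in[0,\infty]$, where $\alpha=1/(1+s)$. Let $S_s$ be the agent's response and $P(s)$ the profit. For finite $s$, the set $S_s$ attains
\[
U(s)=\max_S\,\bigl(g(S)-s\,c(S)\bigr)\ge0 .
\]
Since $f(S_s)=U(s)+(1+s)c(S_s)$, and since $S_s$ remains available under any other markup,
\begin{align}
P(s)&=s\,c(S_s)+\tfrac{s}{1+s}\,U(s),\label{eq:profit}\\
U(s)-U(s')&\le (s'-s)\,c(S_s)\qquad\text{for } s\le s'<\infty.\label{eq:slope}
\end{align}
These two relations are the profit--derivative identity of~\cite{GSW}, written in terms of costs. Adding two best-response inequalities shows that $f(S_s)$ is nonincreasing in $s$. Comparing the principal's shares $s/(1+s)$ then gives
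\begin{equation}\label{eq:round}
P(s)\ge \tfrac12P(s')\qquad\text{whenever } \min\{s'/2,\,1\}\le s\le s'\le\infty .
\end{equation}

Finally, let $W_j=\max_{S\subseteq[j]}g(S)$, with $W_0=0$. The \emph{increment} of action $j$ is $\Delta_j=W_j-W_{j-1}$. The increments are nonnegative and sum to $\Welfare$.

\begin{lemma}\label{lem:force}
If some set $Y$ has $g(Y)-s\,c(Y)>W_{j-1}$, then $P(s)\ge s\,c_j$.
\end{lemma}
\begin{proof}
We have $U(s)>W_{j-1}$, so $S_s\not\subseteq[j-1]$ and $c(S_s)\ge c_j$. Now apply~\eqref{eq:profit}.
\end{proof}

\subsection{Reduction: Contracts as Posted Prices}

When costs grow quickly, choosing a contract amounts to choosing one action $j$ and asking a price $p$ for its increment.

\begin{lemma}\label{lem:price}
Let $g:2^{[n]}\to[-G,G]$, with $g(\emptyset)=0$ and $G\ge1$. Put $K=4G^2$, $c_i=K^i$ and $f=c+g$. Then $f$ is monotone, $f\le2K^n$, and $f$ is submodular if $g$ is. Moreover:
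\begin{enumerate}
\item[(a)] $\Opt\ge\frac12\max_j\Delta_j\ge\Welfare/(2n)$.
\item[(b)] Each contract has an \emph{offer} $(j,p)\in[n]\times[0,\infty)$, efficiently computable from the contract, $n$ and $G$ alone, such that its profit is at most $3+p\,\ind{p\le\Delta_j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every marginal of $f$ is at least $K-2G>0$, and $f([n])\le\frac43K^n+G\le2K^n$. Adding $c$ does not change mixed differences.

(a) If $\Delta_j>0$, let $Y\subseteq[j]$ attain $W_j$ and take $s=\Delta_j/(2c_j)$. Since $c(Y)<2c_j$, Lemma~\ref{lem:force} gives $P(s)\ge\Delta_j/2$.

(b) If $sc_1>G$, which includes $s=\infty$, the agent takes no action and we use the offer $(1,0)$. Otherwise let $j$ be the largest index with $sc_j\le G$, and let $p=(sc_j-1)^+$. A set containing a later action has negative utility, so $S_s\subseteq[j]$. Also
\[
sU(s)\le G^2/K\le1\qquad\text{and}\qquad s\,c([j-1])\le G/(K-1)\le1 .
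\]
If $j\notin S_s$, then~\eqref{eq:profit} gives $P(s)\le2$. If $j\in S_s$, then $W_j-sc_j\ge U(s)\ge W_{j-1}-1$. Hence $p\le\Delta_j$, and~\eqref{eq:profit} gives $P(s)\le sc_j+2\le p+3$.
\end{proof}

Each family of hard instances below uses a single value of $G$. Its members then share their costs and the normalizing factor $2K^n$, so a query to $f$ is the same as a query to $g$. Note that $g$ need not be monotone. This lets us specify it only on the sets we care about.

\begin{lemma}\label{lem:extend}
Let $\F\ni\emptyset$ be a downward-closed family of subsets of $[n]$. Suppose $g:\F\to[-L,L]$ has a nonpositive mixed difference whenever $S+i+i'\in\F$. Setting $g(S)=-3^{|S|}L$ for $S\notin\F$ yields a submodular function with $|g|\le3^nL$.
\end{lemma}
\begin{proof}
Every set satisfies $-3^{|S|}L\le g(S)\le L$. If $S+i+i'\notin\F$, the mixed difference is therefore at most $(-9+6)\,3^{|S|}L+L\le0$.
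\end{proof}

For $L>0$, sets outside $\F$ have negative surplus, so they never affect any $W_j$.

\section{Randomized Algorithms}\label{sec:rand}

\subsection{Randomized Algorithms: Profit Guarantee}

Let $f$ be subadditive and let $w=\max_i g(\{i\})$. If $w\le0$, then $\Welfare=0$ and every contract is optimal. So assume $0<w\le\Welfare$.

The agent does not gain by dropping an action $i\in S_s$, so $sc_i\le g(S_s)-g(S_s\setminus\{i\})\le g(\{i\})\le w$. Therefore
\begin{equation}\label{eq:phi}
s\,c(S_s)\le\Phi(s),\qquad\text{where}\quad \Phi(s)=\sum_{i:\;sc_i\le w}sc_i .
\end{equation}
The function $\Phi$ depends only on the costs and on $w$. Let $\Gamma=\{1,\frac12,\frac14,\dots\}$, and for $0<\theta\le1$ define the list
\[
\Gamma_\theta=\{1\}\cup\{s\in\Gamma:\Phi(s)\ge\theta w\}.
\]
Each $s\ne1$ on this list has $\theta w/n\le sc_i\le w$ for some $i$, so the list can be computed in polynomial time. We bound its length by charging its entries to costs. As in~\cite{GSW}, repeated costs are charged only logarithmically.

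\begin{lemma}\label{lem:count}
Partition the actions into $D$ groups of sizes $n_1,\dots,n_D$, with equal costs inside each group. Then
\[
|\Gamma_\theta|\le1+\sum_{u=1}^D\Bigl(3+\log\frac{n_u}{\theta}\Bigr)
\qquad\text{and}\qquad
\sum_{s\in\Gamma\setminus\Gamma_\theta}\Phi(s)\le2n\theta w .
\]
In particular, singleton groups give $|\Gamma_\theta|\le1+n(3+\log(1/\theta))$.
\end{lemma}
\begin{proof}
Let $\Phi_u(s)$ be the contribution of group $u$ to $\Phi(s)$. Then
\[
\ind{\Phi(s)\ge\theta w}\le\sum_u\min\{1,\Phi_u(s)/(\theta w)\}.
\]
As $s$ decreases through $\Gamma$, the nonzero values of $\Phi_u(s)$ start at or below $n_uw$ and halve at each step. At most $1+\log(n_u/\theta)$ of them are at least $\theta w$, and the others sum to at most $2\theta w$. Summing over $s$ proves the first bound. If $s\notin\Gamma_\theta$, then $\Phi_u(s)<\theta w$ for every $u$, which gives the second bound.
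\end{proof}

The algorithm tosses a fair coin to choose $\theta=1/\log n$ or $\theta=1/(4n)$, and outputs a uniformly random markup from $\Gamma_\theta$.

\begin{theorem}\label{thm:rand-upper}
For subadditive rewards, the ratio of this algorithm is at most
\[
\max\Bigl\{8\,|\Gamma_{1/\log n}|,\ \frac{64\,|\Gamma_{1/(4n)}|}{\log n}\Bigr\}=O(n\log\log n).
\]
\end{theorem}
\begin{proof}
\textbf{Case 1: $\Opt\ge8w/\log n$.} We show that $\Gamma_{1/\log n}$ contains a markup with profit at least $\Opt/4$. The optimal markup is positive, so by~\eqref{eq:round} some $s\in\Gamma$ has $P(s)\ge\Opt/2$. By~\eqref{eq:slope} and~\eqref{eq:profit},
\[
U(s)\le c(S_s)+U(1)\le c(S_s)+2P(1).
\]
Substitute this into~\eqref{eq:profit} and use $s/(1+s)\le\min\{s,\frac12\}$ to get
\[
\Opt/2\le P(s)\le2s\,c(S_s)+P(1)\le2\Phi(s)+P(1).
\]
If $P(1)\ge\Opt/4$, the markup $1$ works. Otherwise $\Phi(s)\ge\Opt/8\ge w/\log n$, so $s$ is on the list. The expected profit is thus at least $\Opt/(8|\Gamma_{1/\log n}|)$.

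\textbf{Case 2: $\Opt<8w/\log n$.} Let $\theta=1/(4n)$. The function $U$ is continuous and $U(0)=\Welfare$, so~\eqref{eq:slope} gives
\[
\Welfare=U(1)+\sum_{s\in\Gamma\setminus\{1\}}\bigl(U(s)-U(2s)\bigr)\le2P(1)+\sum_{s\in\Gamma\setminus\{1\}}s\,c(S_s).
\]
A term with $s\in\Gamma_\theta$ is at most $P(s)$. By~\eqref{eq:phi} and Lemma~\ref{lem:count}, the other terms total at most $w/2\le\Welfare/2$. Hence
\begin{equation}\label{eq:welfare}
\sum_{s\in\Gamma_{1/(4n)}}P(s)\ge\Welfare/4 .
\end{equation}
In the present case $\Welfare\ge w>\Opt\cdot(\log n)/8$. The expected profit is thus at least $\Opt\cdot(\log n)/(64|\Gamma_{1/(4n)}|)$.

Lemma~\ref{lem:count} gives $|\Gamma_{1/\log n}|=O(n\log\log n)$ and $|\Gamma_{1/(4n)}|=O(n\log n)$, which completes the proof.
\end{proof}

The same algorithm does better when the costs have structure. Part (a) below also explains why our hard instances need widely spread costs.

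\begin{corollary}
Let the rewards be subadditive.
\begin{enumerate}
\item[(a)] If all positive costs are within a factor $\chi$ of each other, the expected profit is $\Omega(\Welfare/\log(n\chi))$.
\item[(b)] Suppose the agent has one of $T$ equally likely types, with reward functions $f_1,\dots,f_T$ and common costs. Then $nT$ value queries give a randomized $O(n\log T+n\log\log n)$-approximation to the best single linear contract.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Inequality~\eqref{eq:welfare} holds on every instance. All entries $s\neq1$ of $\Gamma_{1/(4n)}$ are within a factor $4n^2\chi$ of each other.

(b) Form one instance with actions $(i,t)\in[n]\times[T]$ of cost $c_i/T$, and reward $\frac1T\sum_tf_t(\{i:(i,t)\in S\})$. This reward is subadditive, and every contract has the same profit as in the typed instance. Apply Theorem~\ref{thm:rand-upper} to these $nT$ actions, using Lemma~\ref{lem:count} with $n$ groups of size $T$.
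\end{proof}

\subsection{Randomized Algorithms: Tight Counterexample}\label{sec:rand-lower}

A tight example must defeat both cases of the analysis. Most of its welfare will come from many small increments of unknown size and position, so that pricing one of them earns an $O(1/(n\log n))$ fraction of welfare. One further increment will be large, with $\Theta(n)$ possible positions and $\Theta(\log\log n)$ possible sizes. We describe these increments first and then implement them with a submodular function.

\paragraph{The increments.}
Let $v_b=(33/32)^{b-1}$, and let $m=\Theta(\log n)$ be the least index with $v_m\ge n^2$. Put
\[
k=\lfloor n/(4m)\rfloor,\qquad r=\lfloor\tfrac18\log n\rfloor,\qquad R=\lfloor\log r\rfloor,\qquad t=\lfloor\sqrt n/2\rfloor .
\]
There are $m$ consecutive blocks of actions. Block $b$ consists of $2k$ \emph{keys} followed by $t_b$ \emph{tags}. For $b<m$, let $t_b$ be the least multiple of $2^r$ that is at least $nv_b/(200v_m)$. The last block has $t_m=t^2$ tags, labelled by $[t]\times[t]$. Since $\sum_{b<m}v_b\le32v_m$, the blocks use at most $n/2+0.16n+m2^r+n/4\le n$ actions. The remaining actions are \emph{idle} and come before block $1$.

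A \emph{secret} is a tuple
\[
\sigma=(\ell,o,h,u_1,u_2)\in\Sigma=[r]\times[2^r]\times[R]\times[t]\times[t].
\]
It assigns a target increment $\delta_j(\sigma)$ to each action $j$.
\begin{itemize}
\item In a block $b<m$, the $i$th tag gets $2^\ell v_b/(16t_b)$ if $i\equiv o\pmod{2^\ell}$.
\item In block $m$, the tag labelled $(u_1,u_2)$ gets $2^{-h}v_m/16$.
\item Every other action gets zero.
\end{itemize}
For $j$ in block $b$, let $z_j(\sigma)$ be the sum of $\delta_{j'}(\sigma)$ over the actions $j'\le j$ of that block. Then $0\le z_j(\sigma)\le v_b/16$. If $b<m$, the last tag has $z_j(\sigma)=v_b/16$. Note that
\begin{equation}\label{eq:chain}
2v_b+v_b/16=2v_{b+1}.
\end{equation}

\begin{definition}
Let $j_0$ be the last key of block $1$. A surplus function $g$ \emph{realizes} $\sigma$ if $W_j=2v_b+z_j(\sigma)$ for every $j\ge j_0$, where $b$ is the block of $j$.
\end{definition}

By~\eqref{eq:chain}, such a function has $\Delta_j=\delta_j(\sigma)$ for $j>j_0$, and $\Delta_j\le2$ for $j\le j_0$. Define the \emph{score} of an offer by
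\[
\kappa(j,p,\sigma)=\min\Bigl\{1,\ \frac{32\cdot2^h}{v_m}\Bigl(5+p\,\ind{p\le\delta_j(\sigma)}\Bigr)\Bigr\},
\]
and put $\epsilon_n=2000/(nR)=\Theta(1/(n\log\log n))$.

\begin{lemma}\label{lem:score}
(a) If $g$ realizes $\sigma$, then in the instance of Lemma~\ref{lem:price} a contract with offer $(j,p)$ earns at most $\kappa(j,p,\sigma)\cdot\Opt$.

(b) For every fixed $(j,p)$ and uniformly random $\sigma\in\Sigma$, we have $\E[\kappa(j,p,\sigma)]\le\epsilon_n$.
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:price}, $\Opt\ge2^{-h}v_m/32$ and the profit is at most $5+p\,\ind{p\le\delta_j(\sigma)}$.

(b) We drop the minimum with $1$. The constant $5$ contributes at most $160r/n^2\le400/(nR)$. The other term is zero unless $j$ is a tag.

Suppose $j$ is a tag of block $b<m$. Given $\ell$, its target is nonzero with probability $2^{-\ell}$. Summing a geometric series,
\[
\E\bigl[p\,\ind{p\le\delta_j(\sigma)}\bigr]=\frac1r\sum_{\ell=1}^r2^{-\ell}p\,\ind{2^{-\ell}p\le\frac{v_b}{16t_b}}\le\frac{v_b}{8rt_b}\le\frac{25v_m}{rn}.
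\]
Here $\delta_j(\sigma)$ is independent of $h$, and $\E[2^h]\le2r/R$. The contribution is therefore at most $1600/(nR)$.

If $j$ is a tag of block $m$, the contribution is
\[
\frac1{t^2R}\sum_{h=1}^R\frac{32\cdot2^hp}{v_m}\,\ind{2^hp\le\frac{v_m}{16}}\le\frac4{t^2R}\le\frac{20}{nR}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:rand-lower}
For submodular rewards, every randomized algorithm with at most $e^{k/16}$ value queries has ratio at least $1/(2\epsilon_n)$.
\end{theorem}
\begin{proof}
\textbf{Construction.} Draw $\sigma$ uniformly. Independently, draw a uniformly random set $H_b$ of $k$ keys in each block $b$. Let $\F$ consist of the sets that lie inside one block and contain at most $k$ keys and at most one tag.

For a set $X$ of at most $k$ keys of block $b$, write $x=|X|/k$ and $y=|X\cap H_b|/k$. Let $\psi(y)=((4y-3)^+)^2$. For each tag $j$ of block $b$, define
\[
g(X)=v_b(3x-x^2),\qquad g(X+j)=v_b(1+2x-x^2)+z_j(\sigma)\,\psi(y).
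\]

We check the mixed differences inside $\F$. On $[0,1]$, the derivative $\psi'$ is at most $8$ and is $32$-Lipschitz. For two keys, the mixed difference is at most $-2v_b/k^2+32(v_b/16)/k^2=0$. For a key and a tag $j$, note that the marginal of $j$ is $v_b(1-x)+z_j(\sigma)\psi(y)$. Adding the key changes this by at most $-v_b/k+8(v_b/16)/k<0$. No other pairs occur in $\F$. Lemma~\ref{lem:extend} with $L=3v_m$, followed by Lemma~\ref{lem:price} with $G=3^nL$, now gives an instance with a monotone submodular reward.

\textbf{Analysis.} In block $b$, the best set of keys has surplus $2v_b$. The best set containing tag $j$ is $H_b+j$, with surplus $2v_b+z_j(\sigma)$, and $z_j(\sigma)$ is nondecreasing within the block. By~\eqref{eq:chain}, sets in earlier blocks have surplus at most $2v_b$. So $g$ realizes $\sigma$.

Let $g_0$ be the same construction with every $z_j$ replaced by zero. It is a valid instance that depends on neither $\sigma$ nor the sets $H_b$. Fix the algorithm's coins and run it on $g_0$. This fixes its queries and its offer $(j,p)$.

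A query distinguishes $g$ from $g_0$ only if it lies in $\F$ and its keys $X$, in block $b$ say, satisfy $|X\cap H_b|>3k/4$. Since $|X|\le k$, Hoeffding's inequality for sampling without replacement~\cite{Hoe63} bounds the probability of this event by $e^{-k/8}$. So, except with probability $e^{-k/16}$, the algorithm makes the same offer on $g$. By Lemma~\ref{lem:score},
\[
\E[\text{profit}/\Opt]\le\E[\kappa(j,p,\sigma)]+e^{-k/16}\le2\epsilon_n .
\]
This bound also holds on average over the coins. Hence on some instance the expected profit is at most $2\epsilon_n\Opt$.
\end{proof}

Since $k=\Theta(n/\log n)$, Theorems~\ref{thm:rand-upper} and~\ref{thm:rand-lower} together prove Theorem~\ref{thm:rand}.

\section{Deterministic Algorithms}\label{sec:det}

A deterministic algorithm must be sure that no undiscovered set of cheap actions will undercut the action it targets. With $q$ queries it can search blocks of about $\log q$ actions exhaustively. We show that it loses a factor of about $\log q$ for each block. The block parameters in this section are unrelated to those of Section~\ref{sec:rand-lower}.

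\subsection{Deterministic Algorithms: Profit Guarantee}

\begin{theorem}\label{thm:det-upper}
Let $1\le k\le n$ and $m=\lceil n/k\rceil$. For subadditive rewards, there is a deterministic algorithm with at most $m2^k$ value queries and ratio $8k^2(2k+1)^{m-1}$. Its running time is $2^k$ times a polynomial.
\end{theorem}
\begin{proof}
Cut $[n]$ into consecutive blocks $B_1,\dots,B_m$ of size at most $k$. Query every subset of every block, and let $M_b=\max_{S\subseteq B_b}g(S)\ge0$. Choose $b$ to maximize $M_b(2k+1)^{-b}$, and write $M=M_b$. Then $M_a\le(2k+1)^{a-b}M$ for all $a$. Summing, and using subadditivity,
\begin{equation}\label{eq:blocks}
\sum_{a<b}M_a\le\frac M{2k},\qquad \Opt\le\Welfare\le\sum_aM_a\le2(2k+1)^{m-1}M .
\end{equation}
It remains to earn $M/(4k^2)$, and we may assume $M>0$.

Let $M(j)$ be the largest surplus of a subset of $B_b\cap[j]$. These values are known to the algorithm, and they rise from $0$ to $M$ in at most $k$ steps. Pick $j\in B_b$ with $M(j)-M(j-1)\ge M/k$, and let $Y$ attain $M(j)$. By subadditivity and~\eqref{eq:blocks},
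\[
W_{j-1}\le\sum_{a<b}M_a+M(j-1)\le g(Y)-\frac M{2k}.
\]
If $c_j>0$, output $s=M/(4k^2c_j)$. Then $s\,c(Y)\le skc_j=M/(4k)$, so Lemma~\ref{lem:force} gives $P(s)\ge M/(4k^2)$. If $c_j=0$, output $s=1$. Then $c(Y)=0$, so $P(1)\ge U(1)/2\ge g(Y)/2\ge M/(2k)$.
\end{proof}

\subsection{Deterministic Algorithms: Tight Counterexample}

\begin{theorem}\label{thm:det-lower}
Let $1\le d\le k\le n/2$ be integers, let $m=\lfloor n/(2k)\rfloor$, and suppose that
\begin{equation}\label{eq:budget}
q\,(2k+1)\,(ek/d)^{2d}<4^k .
\end{equation}
For submodular rewards, every deterministic algorithm with $q$ value queries has ratio at least
\[
\frac{k}{10n}\Bigl(\frac{d^2}{2k}\Bigr)^{m-1}.
\]
\end{theorem}
\begin{proof}
\textbf{Construction.} Let $B_1,\dots,B_m$ be consecutive blocks of $2k$ actions. Let $\F$ consist of the subsets of their union with at most $k$ actions in each block. Put $a_b=(d^2/(2k))^{b-1}$, and for $S\in\F$ define
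\[
g_0(S)=\sum_{b=1}^ma_b\,|S\cap B_b|\,\bigl(2k-|S\cap B_b|\bigr).
\]
For $b<m$, a set $H\subseteq B_b$ of size $k$, and an action $j\in B_{b+1}$, define also
\[
g_{H,j}(S)=g_0(S)+a_b\bigl((|S\cap H|-k+d)^+\bigr)^2\,\ind{j\notin S}.
\]
The added term is a bonus for taking most of $H$, which the agent forfeits by taking $j$.

The mixed difference of $g_0$ is $-2a_b$ for a pair inside a block $B_b$, and zero for a pair in different blocks. The mixed difference of the bonus is at most $2a_b$ for a pair inside $H$. It is nonpositive for a pair made of $j$ and a member of $H$, and zero for all other pairs. So Lemma~\ref{lem:extend} applies to all these functions with $L=2k^2\sum_ba_b$. Lemma~\ref{lem:price} with $G=3^nL$ turns them into submodular instances. Each has $\Welfare\ge a_mk^2$, and hence $\Opt\ge a_mk^2/(2n)$.

\textbf{Analysis.} Run the algorithm on $g_0$, and let $(j,p)$ be its offer. It suffices to find an instance on which the algorithm makes this offer and $\Delta_j\le2k$. Its profit there is at most $3+2k\le5k$, which gives the stated ratio.

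If $j$ lies in $B_1$ or in no block, then $g_0$ is such an instance. Suppose instead that $j\in B_{b+1}$ for some $b\ge1$. A query $S\in\F$ meets $B_b$ in at most $k$ actions. The number of $k$-sets $H\subseteq B_b$ with $|S\cap H|>k-d$ is therefore at most
\[
\sum_{i<d}\binom ki^2\le(ek/d)^{2d}.
\]
There are $\binom{2k}k\ge4^k/(2k+1)$ choices of $H$ in total. By~\eqref{eq:budget}, for some choice the bonus is zero on every query. The algorithm then makes the same offer on $g_{H,j}$.

In this instance $\Delta_j=0$. To see this, take any $S\in\F$ with $j\in S\subseteq[j]$. Remove $j$ and replace $S\cap B_b$ by $H$. The result is a subset of $[j-1]$ in $\F$. Its $g_0$-value is smaller by at most $2ka_{b+1}$, and it gains the bonus $a_bd^2=2ka_{b+1}$. Hence $W_{j-1}=W_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
For the upper bound, apply Theorem~\ref{thm:det-upper} with $k=\lfloor\log(q/n)\rfloor$. This uses at most $q$ queries. Both $k$ and $n/k$ tend to infinity, and $\log(2k+1)=(1+o(1))\log\log q$, which gives the claim.

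For the lower bound, apply Theorem~\ref{thm:det-lower} with $d=\lceil k/\log k\rceil$. Then $(2k+1)(ek/d)^{2d}=2^{o(k)}$, so~\eqref{eq:budget} holds for some $k=(\frac12+o(1))\log q$. With this choice, $m=(1-o(1))\,n/\log q$ tends to infinity and $\log(d^2/(2k))=(1-o(1))\log\log q$. The factor $k/(10n)$ changes the logarithm of the ratio by only $O(\log m)$.
\end{proof}

\appendix

\section{Computational Results}\label{sec:comp}

Both parts of Theorem~\ref{thm:hard} use quadratic surplus functions
\[
g(S)=\sum_{i\in S}a_i-\sum_{\{i,i'\}\subseteq S}\beta_{ii'} ,
\]
with \emph{weights} $a_i$ and \emph{penalties} $\beta_{ii'}$ in $[0,L]$ for some $L\ge1$. We apply Lemma~\ref{lem:price} with $G=Ln^2$. The resulting reward $f=c+g$ is a weighted coverage function. Indeed, give each pair $\{i,i'\}$ a shared element of weight $\beta_{ii'}$, and give each action $i$ a private element of weight $c_i+a_i-\sum_{i'}\beta_{ii'}\ge0$. All numbers in the reductions below have polynomially many bits.

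Say that two actions \emph{conflict} if their penalty is $L$. Deleting one member of a conflicting pair from a set never lowers its surplus, so every $W_j$ is attained by a set without conflicts. We write $\iota(Q)$ for the independence number of a graph $Q$.

\subsection{Hardness for Deterministic Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
We use an algorithm with ratio $2^{n^{1-\epsilon}}$ to compute $\iota(Q)$ for a given graph $Q$ on $N$ vertices.

\textbf{Construction.} The actions are the vertices of $m$ consecutive copies of $Q$, so $n=mN$. Vertices of copy $b$ have weight $\lambda^{b-1}$, where $\lambda=1+1/N$, and we take $L=\lambda^{m-1}$. Two actions conflict if they are adjacent in one copy or lie in different copies. All other penalties are zero. Since $\lambda^{m-1}\ge2^{n/(2N^2)}$ for $m\ge2$, we can choose $m$ polynomial in $N$ so that $\lambda^{m-1}>8n\cdot2^{n^{1-\epsilon}}$.

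\textbf{Analysis.} By Lemma~\ref{lem:price}(a), $\Opt\ge\lambda^{m-1}/(2n)$, so the algorithm earns more than $4$. By Lemma~\ref{lem:price}(b), its offer $(j,p)$ has $\Delta_j>1$. Increments in the first copy are at most $1$, so $j$ lies in a copy $b\ge2$.

Let $Y$ be a conflict-free set attaining $W_j$. It contains $j$ because $\Delta_j>0$, so it is an independent set of copy $b$. Moreover,
\[
\lambda^{b-1}|Y|=W_j>W_{j-1}\ge\lambda^{b-2}\iota(Q).
\]
Thus $|Y|>\iota(Q)\,N/(N+1)>\iota(Q)-1$, and the vertex $j$ belongs to a maximum independent set of $Q$. Deleting this vertex and its neighbors lowers $\iota(Q)$ by exactly one. Repeating the procedure on the remaining graph computes $\iota(Q)$ in at most $N$ rounds.
\end{proof}

\subsection{Hardness for Randomized Algorithms}

We use three known results.
\begin{enumerate}
\item[(F1)] \cite{FGLSS96,ALMSS98} There is a polynomial-time map from a Boolean circuit to a graph $Q$ and an integer $I\ge1$, such that $\iota(Q)=I$ if the circuit is satisfiable and $\iota(Q)\le I/2$ otherwise.
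\item[(F2)] \cite{VV86} Suppose a randomized polynomial-time algorithm finds, with probability at least $1/2$, the satisfying assignment of every formula that has exactly one. Then $\mathsf{NP}=\mathsf{RP}$.
\item[(F3)] \cite{GL89} Let $\omega\in\mathbb F_2^N$. Suppose a randomized procedure predicts $\langle a,\omega\rangle$ with probability at least $\frac12+\eta$ for uniform $a\in\mathbb F_2^N$. Then in time $\mathrm{poly}(N,1/\eta)$, with calls to this procedure, one can compute a list that contains $\omega$ with probability at least $1/2$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
We reuse the blocks, secrets and scores of Section~\ref{sec:rand-lower}. Suppose a polynomial-time algorithm has ratio at most $1/(3\epsilon_n)=\Theta(n\log\log n)$ for all large $n$. Let $\varphi$ be a formula on $N$ variables with a unique satisfying assignment $\omega$. We build a coverage instance whose secret is a hash of $\omega$, and use the algorithm's offer to recover $\omega$.

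\textbf{Construction.} Split a secret into $\sigma_1=(\ell,o,h,u_1)\in\Sigma_1$ and $\sigma_2=u_2\in\Sigma_2$. Both $\Sigma_1$ and $\Sigma_2$ have at most $n^{2/3}$ elements. Let $\tau=\lceil\log|\Sigma|\rceil$, so that $2^\tau\le n^2$. Let $\pi:\mathbb F_2^\tau\to\Sigma$ read its input as an integer, reduce it modulo $|\Sigma|$, and decode the result in mixed radix. For uniform $y$, each secret equals $\pi(y)$ with probability at most $2/|\Sigma|$.

Fix a matrix $A\in\mathbb F_2^{\tau\times N}$ and let $\sigma=\pi(A\omega)$. For each $\nu\in\{1,2\}$ and $\xi\in\Sigma_\nu$, apply (F1) to the circuit that accepts $x$ when $\varphi(x)$ holds and $\pi(Ax)_\nu=\xi$. This gives a graph $Q_{\nu,\xi}$ and an integer $I_{\nu,\xi}$. The ratio $\iota(Q_{\nu,\xi})/I_{\nu,\xi}$ equals $1$ if $\xi=\sigma_\nu$ and is at most $1/2$ otherwise. Each graph has $\mathrm{poly}(|\varphi|,\log n)$ vertices. We take $n$ to be a large enough polynomial in $|\varphi|$ that this is at most $n^{1/4}$. Together the graphs then have at most $2n^{11/12}\le2k$ vertices.

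In every block $b$, place disjoint copies of all these graphs on the keys. Vertices of $Q_{\nu,\xi}$ get weight $v_b/I_{\nu,\xi}$, and tags get weight $v_b/16$. Unused keys and idle actions get weight zero. Take $L=v_m$. The following pairs conflict:
\begin{itemize}
\item two actions that are not in a common block, or two tags;
\item two adjacent vertices of one graph;
\item a vertex of $Q_{\nu,\xi}$ and a vertex of $Q_{\nu,\xi'}$, for the same $\nu$ and $\xi\ne\xi'$.
\end{itemize}
A tag $j$ has penalty $\mu_{j,\nu}(\xi)/I_{\nu,\xi}$ with each vertex of $Q_{\nu,\xi}$ in its block, where $\mu_{j,\nu}(\xi)\in[0,v_b/16]$ is defined next. All remaining penalties are zero.

If $b<m$, then $z_j$ depends only on the first part of the secret, and we set
\[
\mu_{j,1}(\xi)=\frac{v_b}{16}-z_j(\xi),\qquad \mu_{j,2}(\xi)=0 .
\]
If $j$ is the tag of block $m$ labelled $(j_1,j_2)$, we set
\[
\mu_{j,1}(\ell',o',h',u')=\frac{v_m}{16}\Bigl(1-2^{-h'}\ind{u'=j_1}\Bigr),\qquad
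\mu_{j,2}(u')=\frac{v_m}{16}\,\ind{u'\ne j_2}.
\]
The instance is computed in polynomial time from $\varphi$ and $A$, without knowledge of $\omega$.

\textbf{The instance realizes $\sigma$.} Apart from actions of weight zero, a conflict-free set in block $b$ consists of at most one tag and, for each $\nu$, an independent set of a single graph $Q_{\nu,\xi}$. Without a tag, its best surplus is $2v_b$. With tag $j$, its best surplus is
\[
\frac{v_b}{16}+\sum_{\nu=1}^2\max_\xi\,\bigl(v_b-\mu_{j,\nu}(\xi)\bigr)\frac{\iota(Q_{\nu,\xi})}{I_{\nu,\xi}}
=2v_b+\frac{v_b}{16}-\mu_{j,1}(\sigma_1)-\mu_{j,2}(\sigma_2).
\]
The equality holds because $\xi=\sigma_\nu$ contributes at least $15v_b/16$, while any other $\xi$ contributes at most $v_b/2$. For $b<m$, the right side is $2v_b+z_j(\sigma)$. In block $m$, it is $2v_m+2^{-h}v_m/16$ for the tag $(u_1,u_2)$ and at most $2v_m$ for every other tag. Together with~\eqref{eq:chain}, this shows that $g$ realizes $\sigma$.

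\textbf{Recovering $\omega$.} Draw $A$ uniformly, run the algorithm, and let $(j,p)$ be its offer. Define $F(y)=\kappa(j,p,\pi(y))\in[0,1]$ for $y\in\mathbb F_2^\tau$. This function depends on $A$ and on the algorithm's coins. Lemma~\ref{lem:score}(a) and the assumed ratio give $\E[F(A\omega)]\ge3\epsilon_n$. Lemma~\ref{lem:score}(b) gives $\E_y[F(y)]\le2\epsilon_n$ for every offer.

Let $\widehat F(\lambda)=\E_y[F(y)(-1)^{\langle\lambda,y\rangle}]\in[-1,1]$. These coefficients can be computed in polynomial time, since $2^\tau\le n^2$. By Fourier inversion,
\[
\sum_{\lambda\ne0}\E\Bigl[\widehat F(\lambda)\,(-1)^{\langle A^{\top}\lambda,\,\omega\rangle}\Bigr]=\E\bigl[F(A\omega)-\widehat F(0)\bigr]\ge\epsilon_n .
\]
Now predict $\langle a,\omega\rangle$ as follows. Choose $\lambda\ne0$ uniformly, choose $A$ uniformly subject to $A^\top\lambda=a$, and output a random sign with mean $\widehat F(\lambda)$. When $a$ is uniform, $A$ is uniform and independent of $\lambda$. So the sign equals $(-1)^{\langle a,\omega\rangle}$ with probability at least $\frac12+\epsilon_n/(2n^2)$.

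By (F3), in polynomial time we obtain a list that contains $\omega$ with probability at least $1/2$. We test each entry against $\varphi$. By (F2), $\mathsf{NP}=\mathsf{RP}$.
\end{proof}

\end{document}
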